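# Kriging Without the Kernel: Oracle Accuracy in Polynomial Time for Many-Input Computer Experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

Kriging is the optimal emulator when the response is a Gaussian process with a known kernel. With many inputs the kernel is hard to specify, since it encodes which inputs matter, which interact, and at what resolution. We show that it need not be known.

We give a forward search over multi-resolution functional ANOVA effects. It uses $n$ independent uniform runs in $d$ inputs, allows interactions of every order, and costs $O(n^3d^2)$ operations. Consider any periodic stationary kernel with a coordinatewise monotone spectrum. Outside an event of probability $\varepsilon$, a sample of size $n=O_\varepsilon(m\log nd)$ gives a risk within a factor $1+\varepsilon$ of kriging with the true kernel and the best $m$ runs. For designs fixed in advance, the logarithmic factor cannot be removed.

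On the cube, without periodicity, we prove that the standard kernels satisfy a conditional form of strong effect heredity. Consequently the search matches the best functional ANOVA model that could be chosen from the kernel. For Gaussian and Matérn kernels and all their sums and products, $m^{O(1)}\log d$ runs match oracle kriging within a constant factor. For deterministic experiments with periodic kernels, we also give pointwise confidence intervals with finite-sample coverage and width of the oracle order.

## 1 Introduction

An expensive computer model is usually studied through an emulator fitted to a limited number of runs. The standard emulator treats the response as a Gaussian process and predicts by kriging (Sacks et al., 1989). Its optimality presumes that the kernel is known. In practice one selects a structure for the kernel and maximizes a nonconvex likelihood, and both steps become difficult as the number of inputs grows.

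Sung, Wang, Plumlee and Haaland (2020) proposed the multi-resolution functional ANOVA (MRFA) emulator as an alternative. It uses effect heredity to limit the search, so an interaction becomes a candidate only after its parents have been selected. In their experiments it is often more accurate than a fitted Gaussian process. Their work leaves three questions open.

*(i)* Does a hereditary search find the important effects? Their theory concerns an estimator over the full dictionary, and assumes a sparse approximation with small uniform bias.

*(ii)* Can such a search provably compete with kriging?

*(iii)* Are there valid confidence intervals for a deterministic computer model? Their intervals for this case are heuristic.

We answer these questions under the usual Gaussian process model, with the kernel unknown. Our benchmark $R^*(m)$ is the integrated mean squared error of an oracle that knows the kernel and chooses $m$ runs sequentially. For periodic kernels, our emulator attains $(1+\varepsilon)R^*(m)$ from $O_\varepsilon(m\log nd)$ random runs (Theorem 4.4), and this overhead is optimal for large $d$ (Theorem 4.5). On the cube it satisfies an oracle inequality for all the standard kernels (Theorems 2.2 and 4.3). We assume no bound on the interaction order or the number of active inputs, and no lower bound on the size of an effect.

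Several lines of work address parts of the problem. Yang and Tokdar (2015) obtain adaptive rates for sparse interaction models, and Meyer and Musco (2020) bound the statistical cost of tuning a kernel. Neither gives a polynomial-time method for the present problem. Compressed sensing adapts to unknown anisotropy from random samples, but optimizes over a large dictionary. Adcock and Gupta (2026) obtain a polylogarithmic overhead with constants depending on $d$. Adcock et al. (2024) obtain subexponential cost in unbounded dimension and ask whether polynomial cost is possible. The universal lattice algorithm of Pan, Goda and Kritzer (2025) scans about $n(\log n)^{d-1}$ frequencies. Fast sparse Fourier transforms avoid such scans by choosing structured sample points; see Cheraghchi and Lyu (2026). These approximation results hold for fixed functions, whereas our comparisons with kriging average over the Gaussian process.

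The closest algorithms grow monomials one variable at a time. Kalai, Samorodnitsky and Teng (2009) do so under a perturbed input distribution. Abbe et al. (2021) do so for staircase functions whose nonzero coefficients are bounded below. Both give polynomial sample bounds. We combine this idea with median estimates and a decreasing threshold, as in Indyk and Kapralov (2014) and Nakos, Song and Wang (2019). The main new step shows that, under Gaussian heredity, reaching an effect through its ancestors costs on average only a constant factor more than detecting it directly.

Section 2 introduces the model and establishes heredity. Section 3 describes the emulator and Section 4 its accuracy. Section 5 treats confidence intervals, and Section 6 the choice of basis on the cube. Examples and discussion follow in Sections 7 and 8. Proofs are in the Appendices.

## 2 Functional ANOVA and Effect Heredity

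Let $\|\cdot\|$ be the norm of $L_2([0,1]^d)$. Given $f$, the runs $(x_i,y_i)$, $i\le n$, are independent and identically distributed. Each $x_i$ is uniform, and
$$y_i=f(x_i)+\zeta_i,\qquad \mathbb E(\zeta_i\mid f,x_i)=0,\qquad \mathbb E(\zeta_i^2\mid f,x_i)\le\sigma^2 .$$
The bound $\sigma$ is known. The *deterministic case* is $\sigma=0$.

Fix a real orthonormal basis $(\varphi_a)_{a\in I}$, with $I=\mathbb Z^d$ or $\mathbb N_0^d$, and weights $w_a\ge\|\varphi_a\|_\infty^2\ge 1$. Write $\beta_a=\langle f,\varphi_a\rangle$. For $\Lambda\subset I$, let $P_\Lambda f=\sum_{a\in\Lambda}\beta_a\varphi_a$ and $w(\Lambda)=\sum_{a\in\Lambda}w_a$. This is the weighted model size of Rauhut and Ward (2016).

The nonzero coordinates of $a$ identify an ANOVA component, and their magnitudes give the resolution. Their number $|a|$ is the *order* of $a$. A *face* of $a$ is obtained by setting some of its coordinates, possibly none, to zero. A *parent* is a face of order $|a|-1$.

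Now let $f$ be a centered Gaussian process with kernel $\Phi$ and $\mathbb E\|f\|^2<\infty$. Put $\lambda_a=\mathbb E\beta_a^2$.

**Definition 2.1.** The process is *hereditary* if, for every $a$ and every face $b$ of $a$ with $|b|\ge2$,
$$\frac{\operatorname{Var}(\beta_b\mid \beta_c:\ c\text{ is a face of }a\text{ but not of }b)}{w_b}\ \ge\ \frac{\lambda_a}{w_a}.\tag{1}$$

This is a condition on variances. In a given realization a parent may be much smaller than its child.

Let $\mathcal K_{\rm per}$ consist of the kernels
$$\Phi(x,x')=\sum_{a\in\mathbb Z^d}\lambda_a\cos\{2\pi a\cdot(x-x')\},$$
where the $\lambda_a\ge0$ are summable and $\lambda_b\ge\lambda_a$ whenever $|b_j|\le|a_j|$ for all $j$. This class contains the periodic Gaussian and Matérn kernels with arbitrary length-scales, and Korobov kernels with product weights at most one. It also contains all sums of such kernels over arbitrary subsets of the inputs.

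**Theorem 2.2.** *The process is hereditary in each of the following cases.*

*(a) $\Phi\in\mathcal K_{\rm per}$, $\varphi_a(x)=\cos(2\pi a\cdot x)+\sin(2\pi a\cdot x)$, and $w_a=2$.*

*(b) The kernel is a mixture*
$$\Phi(x,x')=\int\prod_{j=1}^d\Phi_{j,z}(x_j-x_j')\,\pi(dz),$$
*where each $\Phi_{j,z}:\mathbb R\to[0,\infty)$ is continuous and positive semidefinite. The basis is $\varphi_a(x)=\prod_j\psi_{a_j}(x_j)$, for any orthonormal basis $\psi_0=1,\psi_1,\dots$ of $L_2[0,1]$ consisting of bounded functions. The weights are*
$$w_a=\prod_{j:\,a_j\ne0}\max\{16,\|\psi_{a_j}\|_\infty^2\}.$$

Joseph and Delaney (2007) observed that product kernels induce hereditary prior variances for factorial effects. Part (b) supplies the conditional statement that is needed for correlated coefficients. Thus a modeler who accepts a standard kernel has already accepted effect heredity.

## 3 Estimation

Let $I_n=\{a\in I:\max_j|a_j|\le n\}$. Its elements of order at most two are the *roots*. The *frontier* of a model $\Gamma$ is
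$$\partial\Gamma=\{a\in I_n\setminus\Gamma:\ a\text{ is a root or has a parent in }\Gamma\}.$$
One selected parent is enough to make an effect a candidate.

Let $\ell$ be the least odd integer with $\ell\ge48\log(2nd)$. Given a function $g$ and a batch of $\ell k$ runs, split the batch into groups $B_1,\dots,B_\ell$ of size $k$ and set
$$\tilde\beta_a=\langle g,\varphi_a\rangle+\operatorname*{median}_{h\le\ell}\ \frac1k\sum_{i\in B_h}\{y_i-g(x_i)\}\varphi_a(x_i).\tag{2}$$
These estimates are computed only for indices that reach the frontier.

The algorithm has parameters $W\ge1$ and $\theta_*\ge0$. It divides the runs into five blocks of size $N=\lfloor n/5\rfloor$.

1. **Pilot search.** Start with $\Gamma=\emptyset$ and $\theta=\infty$, and repeat the following round.
   - Fit $g$ on $\Gamma$ by least squares on block 1, with mean squared residual $s$. If $s=0$, end Step 1.
   - Replace $\theta$ by $\min(\theta/2,s)$ and put $k=\lceil144s/\theta\rceil$. Take $\ell k$ unused runs from block 2 for (2). If too few remain, end Step 1.
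   - While some $a\in\partial\Gamma$ has $\tilde\beta_a^2\ge\theta w_a$, add it to $\Gamma$. If an addition would make $w(\Gamma)>24W$, end Step 1 instead.
2. **Pilot fit.** Fit $g$ on $\Gamma$ by least squares on block 3.
3. **Final search.** Use this $g$, block 4 and $k=\lfloor N/\ell\rfloor$ in (2). Starting from $\hat\Gamma=\emptyset$, repeatedly add the $a\in\partial\hat\Gamma$ that maximizes $\tilde\beta_a^2/w_a$. Stop if the frontier is empty, the maximum is below $\theta_*$, or the addition would make $w(\hat\Gamma)>24W$.
4. **Final fit.** Return the least squares fit $\hat f$ on $\hat\Gamma$ from block 5.

Under the sample size conditions below, $24W\le n$, so a frontier has $O(n^2d^2)$ elements. Each run enters at most one batch. Updating the least squares fits by appending columns costs $O(n^3)$ in total. The algorithm therefore needs $O(n^3d^2)$ arithmetic operations, index operations and basis function evaluations.

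## 4 Accuracy of the Emulator

We begin with a fixed function. A *chain* to $a\in I_n$ is a sequence that starts at a root and ends at $a$, in which each term is a parent of the next. Define the *visibility* of $a$ by
$$v_a=\max_{\text{chains to }a}\ \min_{b\text{ in the chain}}\frac{\beta_b^2}{w_b},$$
and put $v_a=0$ outside $I_n$. Note that $v_a\le\beta_a^2/w_a$. The part of $\|f\|^2$ hidden from a search at threshold $\tau$ is
$$L(\tau)=\sum_{a:\,v_a<\tau}\beta_a^2 .$$

**Proposition 4.1.** *Fix $f\in L_2$ and $0<\delta\le1/20$, and let $N\ge2000W\ell/\delta$. Suppose $\tau>0$ satisfies $\tau\ge4\theta_*$ and*
$$\sum_{a\in I}\frac{\beta_a^2}{\max(v_a,\tau)}+\frac{\sigma^2}{\tau}\le W.\tag{3}$$
*Then, with probability at least $1-7\delta$,*
$$\|\hat f-f\|^2\le L(\tau)+\frac{4w(\hat\Gamma)}{\delta N}\{L(\tau)+\sigma^2\}.\tag{4}$$
*If $\tau=4\theta_*$, then on the same event every $a\in\hat\Gamma$ has $\beta_a^2\ge\tau w_a/24$.*

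No uniform bound on the bias is required. The sample size also contains no factor $\log(\|f\|^2/\tau)$. This matters for smooth deterministic models, whose errors can be exponentially small.

By (3), the cost of finding $a$ is $\beta_a^2/v_a$. It would be $w_a$ if $a$ could be examined directly.

**Lemma 4.2.** *If $f$ is hereditary, then $\mathbb E(\beta_a^2/v_a)\le13w_a$ for every $a\in I_n$, with the convention $0/0=0$.*

The constant does not depend on the order of $a$. It is important that the search may use any parent, since the squared ratio of two independent Gaussian coefficients has infinite mean.

**Theorem 4.3.** *There is an absolute constant $C$ with the following property. Let $f$ be hereditary, $m\ge1$, $0<\varepsilon<1$, and*
$$n\ge C\varepsilon^{-6}m\log(2nd).$$
*Run the algorithm with $W=15m/\delta^3$ and $\theta_*=\delta^2\sigma^2/(4m)$, where $\delta=\varepsilon/20$. Let $\Lambda\subset I_n$ be any nonrandom set with $w(\Lambda)\le m$, and put $t_\Lambda=\sum_{a\notin\Lambda}\lambda_a$. Then, with probability at least $1-\varepsilon$ over $f$ and the runs,*
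$$\|\hat f-f\|^2\le\|f-P_\Lambda f\|^2+\varepsilon\left\{t_\Lambda+\frac{\sigma^2w(\Lambda)}m\right\}.\tag{5}$$

The set $\Lambda$ may be chosen with full knowledge of the kernel, and $P_\Lambda f$ uses the exact coefficients. The algorithm uses only $m$, $\varepsilon$ and $\sigma$.

We now compare with kriging itself. Define $R^*(m)$ as the infimum of $\mathbb E\|g-f\|^2$ over all emulators $g$ that know $\Phi$ and choose $m$ runs sequentially, observed with independent $N(0,\sigma^2)$ errors.

**Theorem 4.4.** *Let $n\ge C\varepsilon^{-12}m\log(2nd)$ for a suitable absolute constant $C$. Use the basis of Theorem 2.2(a) and the tuning of Theorem 4.3 for the pair $(2m,\varepsilon^2/12)$. For every $\Phi\in\mathcal K_{\rm per}$ there is an event $G$ with $\mathbb P(G)\ge1-\varepsilon$ and*
$$\mathbb E\big(\|\hat f-f\|^2\,\mathbf 1_G\big)\le(1+\varepsilon)R^*(m).$$

The comparison holds for each kernel separately, at finite sample size, and in every dimension. The next result shows that the logarithm is the price of not knowing the kernel, even with unlimited computation.

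**Theorem 4.5.** *Let $\sigma=0$ and $A\ge1$. Let $m=2s+1$ and $d\ge sq$, for integers $s\ge1$ and $q\ge2^{16}$. Suppose an emulator uses $n$ runs whose locations are chosen in advance, possibly at random, and satisfies $\mathbb P\{\|\hat f-f\|^2\le AR^*(m)\}\ge1/2$ for every $\Phi\in\mathcal K_{\rm per}$. Then*
$$n\ge\frac{s\log q}{8\log(1+5120A)}.$$

Theorem 4.4 with $\varepsilon=1/4$ meets this requirement with $A=8$, by Markov's inequality. So for $d\ge 2^{16}m^2$ the required number of runs has exact order $m\log d$.

**Remark 4.6.** Averaging over $f$ plays a real role. With two-level inputs, a parity of $k$ unknown inputs satisfies $\beta_a^2\le\lambda_a$ for hereditary variances supported on $2^k$ effects. A guarantee for every function in that envelope would learn noisy parities in time polynomial in $2^k$ and $d$. Known algorithms take time $d^{\Omega(k)}$; see Valiant (2015).

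## 5 Confidence Intervals

Consider the deterministic case with $\Phi\in\mathcal K_{\rm per}$. We use split conformal calibration (Lei et al., 2018; see Mao, Martin and Reich, 2024, for conformal prediction at random spatial locations). A random shift converts its average coverage into coverage at each specified input.

Draw $\Delta$ uniformly on $[0,1]^d$. Apply the emulator of Theorem 4.4 to the data $(x_i-\Delta \bmod 1,\ y_i)$, and shift the result back to obtain $\hat f$. Take $M\ge12\alpha^{-1}\log(2/\varepsilon)$ further uniform runs. Let $Q$ be the $\lceil(1-\alpha)(M+1)\rceil$-th smallest of their absolute residuals.

**Theorem 5.1.** *For every $\Phi\in\mathcal K_{\rm per}$ and every $x$,*
$$\mathbb P\{|f(x)-\hat f(x)|\le Q\}\ge1-\alpha .$$
*Moreover, there is an event $G'$ of probability at least $1-2\varepsilon$ with*
$$\mathbb E(Q^2\mathbf 1_{G'})\le4(1+\varepsilon)R^*(m)/\alpha .$$

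Coverage is over the process, the design and the shift. Kriging intervals from $m$ runs and the true kernel have average squared half-width at least $z_{\alpha/2}^2R^*(m)$. Our width is therefore within a factor of theirs that depends only on $\alpha$.

## 6 Basis Function Selection

On the cube, Theorem 4.3 holds for every basis allowed in Theorem 2.2(b). The eigenfunctions of $\Phi$ now depend on the unknown kernel. Nevertheless, one fixed basis competes with all of them at polynomial cost. Consider the kernels
$$\Phi(x,x')=\int_{[0,\infty)^d}\exp\Big\{-\sum_j\gamma_j(x_j-x_j')^2\Big\}\pi(d\gamma),\tag{6}$$
where $\pi$ is a finite measure. They include the Gaussian, Matérn, rational quadratic and powered exponential kernels with arbitrary length-scales. They also include all sums and products of these over subsets of the inputs.

**Theorem 6.1.** *Let $\Phi$ have the form (6), and use Legendre polynomials in Theorem 2.2(b). For every integer $m\ge1$ there is a set $\Lambda$ with $w(\Lambda)\le m^{112}$, entries below $m^{18}$, and $t_\Lambda\le4R^*(m)$.*

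*Consequently, let $\sigma=0$ and $n\ge C\varepsilon^{-6}m^{112}\log(2nd)$. The emulator of Theorem 4.3, tuned for $(m^{112},\varepsilon)$, satisfies*
$$\mathbb E(\|\hat f-f\|^2\mathbf 1_G)\le4(1+\varepsilon)R^*(m)$$
*for an event $G$ of probability at least $1-\varepsilon$.*

We have not tried to reduce the exponent. Its significance is that it depends on neither $d$ nor the kernel.

For finite smoothness, a multi-resolution basis gives much better bounds. Let $V_l$ be the piecewise polynomials of degree less than $r$ on $2^l$ equal cells. Start with the Legendre basis of $V_0$, and take an orthonormal basis $\chi_1,\dots,\chi_r$ of $V_1\ominus V_0$ (Alpert, 1993). For $V_{l+1}\ominus V_l$, use the functions $\chi_i(2^lx\bmod1)$ multiplied by the $2^l$ Walsh sign patterns on the cells. Listing these by level gives an orthonormal basis with $\|\psi_t\|_\infty^2\le2r^2$.

The distance of $e^{i\omega x}$ from $V_l$ is at most $\min\{1,(2^{-l}|\omega|)^r\}$. Let $Z$ be a univariate Matérn process of smoothness $\nu<r$. Integrating the squared distance against its spectral density gives
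$$\mathbb E\operatorname{dist}^2(Z,V_l)\lesssim2^{-2\nu l}.\tag{7}$$

## 7 Examples

Both examples are nonperiodic and use the multi-resolution basis with $r>\nu$. We fix $\varepsilon$ and take $m\asymp n/\log(2nd)$.

### 7.1 Sparse interactions

Let $f$ be a sum of $s$ independent Matérn processes, each depending on at most $D$ unknown inputs. Assume their variances and inverse length-scales are bounded. Let $\Lambda$ contain the tensor product of $V_l$ on each of the $s$ input sets. Then $w(\Lambda)\lesssim s2^{Dl}$, and applying (7) in each input gives $t_\Lambda\lesssim s2^{-2\nu l}$.

For $m\gtrsim\max(s,\sigma^2)$, optimizing $l$ in (5) yields
$$\|\hat f-f\|^2=O_P\Big\{s(s/m)^{2\nu/D}+s(\sigma^2/m)^{2\nu/(2\nu+D)}\Big\}.$$
The deterministic rate is faster than $1/n$ when $2\nu>D$. The computing cost is quadratic in $d$ for every $D$.

### 7.2 Interactions of all orders

Let $\Phi(x,x')=\prod_j\{1+\gamma_j\Phi_0(x_j-x_j')\}$, where $\Phi_0$ is a Matérn correlation of smoothness $\nu$. The weights $\gamma_j\ge0$ are unknown and unordered. Assume $\sum_j\gamma_j^p\le G_0$ for some $1/(2\nu+1)<p<1$.

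By (7) and Hölder's inequality on each level, the univariate coefficient variances are $p$-summable. Hence
$$H=\sum_aw_a^{1-p}\lambda_a^p\le e^{p\sum_j\gamma_j}\prod_j(1+C'\gamma_j^p)$$
is bounded independently of $d$. Take $\Lambda=\{a\in I_n:\lambda_a/w_a>(H/m)^{1/p}\}$. Then $w(\Lambda)\le m$ and $t_\Lambda\le H^{1/p}m^{1-1/p}+O(n^{-2\nu})$. Therefore, uniformly in $d$,
$$\|\hat f-f\|^2=O_P(m^{1-1/p}).$$

The exponent cannot be improved over this class even when the weights are known. Indeed, $2n$ equal weights produce $2n$ eigenvalues of order at least $n^{-1/p}$, so (D.1) gives $R^*(n)\gtrsim n^{1-1/p}$.

## 8 Discussion

Effect heredity was introduced into many-input emulation to make the search affordable. Under the Gaussian process model it is also a consequence of the usual kernels. It is strong enough that a polynomial-time search on an ordinary random design competes with oracle kriging.

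The results have limitations. The sharp comparison with $R^*(m)$ and the pointwise intervals require periodicity. On the cube, our general comparison has a large polynomial overhead, and its correct order remains open. The risk bounds exclude an event of probability $\varepsilon$. Finally, the constants and the sample splitting were chosen for the proofs, and we make no claim about numerical performance with these constants.

## Appendices

### A Proof of Theorem 2.2

In case (a), the identity $\lambda_a=\lambda_{-a}$ gives $\Phi(x,x')=\sum_a\lambda_a\varphi_a(x)\varphi_a(x')$. The coefficients are therefore independent with variances $\lambda_a$, and (1) follows from monotonicity. Case (b) rests on a univariate fact.

**Lemma A.1.** *Let $Z$ be a centered stationary Gaussian process on $\mathbb R$ with continuous covariance $\Phi_0\ge0$. Let $\int_0^1\psi=0$ and $\int_0^1\psi^2=1$. Then $A=\int_0^1Z$ and $B=\int_0^1Z\psi$ satisfy $\operatorname{Var}(A\mid B)\ge\operatorname{Var}(B)/16$.*

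*Proof.* Put $\kappa=\int_{-1}^1\Phi_0$. By Young's inequality, both variances are at most $\kappa$. We may assume $\operatorname{Var}B=\kappa t^2$ with $0<t\le1$. It suffices to bound $\operatorname{Var}(A-cB)$ from below for every real $c$.

If $|c|\ge2/t$, the standard deviation of $A-cB$ is at least $2\sqrt\kappa-\sqrt\kappa$, which is enough.

Otherwise put $\rho=(1+|c|)^{-1/2}$, so that $t^2/\sqrt3\le\rho\le1$. For $|\omega|\le\rho$, the identity $\int\psi=0$ gives
$$\operatorname{Re}\int_0^1e^{i\omega(x-1/2)}\{1-c\psi(x)\}\,dx\ge1-\frac{(1+|c|)\omega^2}8\ge\frac78 .$$
Thus $\operatorname{Var}(A-cB)\ge(7/8)^2S([-\rho,\rho])$, where $S$ is the spectral measure. Since $\Phi_0\ge0$ and the Fejér kernel is nonnegative,
$$S([-\rho,\rho])\ge\int\Big(1-\frac{|\omega|}\rho\Big)_+S(d\omega)=\int\frac\rho{2\pi}\Big\{\frac{\sin(\rho h/2)}{\rho h/2}\Big\}^2\Phi_0(h)\,dh\ge\frac{\rho\kappa}7 .$$
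Hence $\operatorname{Var}(A-cB)\ge7\kappa t^2/(64\sqrt3)\ge\kappa t^2/16$. ∎

Consider a single product kernel. Fix $a$, with support $u$. For each $j\in u$, represent the pair in Lemma A.1, with $\psi=\psi_{a_j}$, as $B_j=p_j\xi$ and $A_j=q_j\xi+r_j\xi'$. Here $\xi,\xi'$ are independent standard normal variables, and the lemma gives $r_j^2\ge p_j^2/16$.

Let $a_v$ be the face of $a$ with support $v$. The covariance of these coefficients is a tensor product. So, jointly in distribution,
$$\beta_{a_v}=c_0\sum_{v\subset v'\subset u}\ \prod_{j\in v}p_j\prod_{j\in v'\setminus v}q_j\prod_{j\in u\setminus v'}r_j\ \xi_{v'},$$
where $c_0$ accounts for the inputs outside $u$ and the $\xi_{v'}$ are independent standard normal. The variable $\xi_v$ occurs only in the faces of $a_v$. For $b=a_v$, the conditional variance in (1) is therefore at least
$$c_0^2\prod_{j\in v}p_j^2\prod_{j\in u\setminus v}r_j^2\ge16^{-(|a|-|b|)}\lambda_a\ge\lambda_aw_b/w_a .$$

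Finally, a Gaussian conditional variance is an infimum of linear functionals of the covariance, while $\lambda_a$ is linear in it. Hence (1) passes to mixtures. ∎

### B Proof of Proposition 4.1

#### B.1 Preliminaries

**Medians.** Given the past, each group mean in (2) has expectation $\beta_a-\langle g,\varphi_a\rangle$ and variance at most $w_a(\|f-g\|^2+\sigma^2)/k$. Chebyshev's and Hoeffding's inequalities give
$$(\tilde\beta_a-\beta_a)^2\le4w_a(\|f-g\|^2+\sigma^2)/k,\tag{B.1}$$
except with probability $e^{-\ell/8}\le(2nd)^{-6}$.

**Least squares.** Let $\Gamma$ be independent of a block, with $w(\Gamma)\le24W$. We use the matrix Chernoff inequality (Tropp, 2012), as in Cohen, Davenport and Leviatan (2013). It states that the empirical Gram matrix of $\Gamma$ has spectrum in $[1/2,3/2]$, except with probability $2(\#\Gamma)\exp\{-N/(10w(\Gamma))\}$. This is at most $\delta$.

The vector of empirical inner products of $y-P_\Gamma f$ with $(\varphi_a)_{a\in\Gamma}$ has mean zero. Its expected squared norm is at most $w(\Gamma)(\|f-P_\Gamma f\|^2+\sigma^2)/N$. By Markov's inequality, with probability at least $1-2\delta$ the fit $g$ satisfies
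$$\|g-P_\Gamma f\|^2\le\frac{4w(\Gamma)}{\delta N}\big(\|f-P_\Gamma f\|^2+\sigma^2\big).\tag{B.2}$$

**Chains.** For $u>0$,
$$\{a:v_a\ge u\}\not\subset\Gamma\quad\Longrightarrow\quad\beta_b^2\ge uw_b\ \text{ for some }b\in\partial\Gamma.\tag{B.3}$$
To see this, take the first element outside $\Gamma$ in an optimal chain to a missing index.

**The good event.** Put $T=\tau W/\delta$ and $\Lambda_*=\{a:\beta_a^2\ge\tau w_a/24\}$. On $\Lambda_*$ we have $\max(v_a,\tau)\le24\beta_a^2/w_a$, and outside it $v_a<\tau$. Hence (3) gives
$$w(\Lambda_*)\le24W,\qquad\|f-P_{\Lambda_*}f\|^2+\sigma^2\le L(\tau)+\sigma^2\le\tau W.$$
Let $U$ consist of the roots and the elements of $I_n$ with a parent in $\Lambda_*$. This nonrandom set has at most $7n^2d^2$ elements. It contains $\partial\Gamma$ whenever $\Gamma\subset\Lambda_*$.

Write $\|\cdot\|_N$ for the empirical norm on block 1. There are at most $n$ batches, so with probability at least $1-7\delta$ all of the following hold:

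- On block 1, the Gram matrix of $\Lambda_*$ has spectrum in $[1/2,3/2]$, and $\|y-P_{\Lambda_*}f\|_N^2\le T$.
- In every batch, (B.1) holds for all $a\in U$.
- In Steps 2 and 4, (B.2) holds.

We work on this event.

#### B.2 The pilot search

Suppose $\Gamma\subset\Lambda_*$ at the start of a round, and put $e=\|f-P_\Gamma f\|^2$. The lower Gram bound gives $\|P_{\Lambda_*}f-g\|^2\le2(\sqrt s+\sqrt T)^2$. Also $s\le\|y-P_\Gamma f\|_N^2$, because $g$ is the least squares fit. Therefore
$$e\le\|f-g\|^2+\sigma^2\le9\max(s,T),\qquad s\le3e+2T.\tag{B.4}$$

Call a round *early* if $e>9T$ at its start. Since $\Gamma$ only grows, the early rounds form an initial segment. We show by induction that each early round $i$ is completed and ends with
$$\{a:v_a\ge3\theta_i\}\subset\Gamma\subset\Lambda_*.\tag{B.5}$$

*The threshold stays above $\tau/6$.* In an early round, (B.4) gives
$$s_i>T\ge\tau,\qquad \|f-g\|^2+\sigma^2\le9s_i,\qquad s_i\le4e_i .$$
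For $i\ge2$, the induction hypothesis gives $L(3\theta_{i-1})\ge e_i>L(\tau)$. Thus
$$3\theta_{i-1}>\tau,\qquad s_i\le4L(3\theta_{i-1}).\tag{B.6}$$
In all cases $\theta_i\ge\tau/6$.

*Block 2 is not exhausted.* For $j\le i$ we have $k_j\le145s_j/\theta_j$. If round $j-1$ added no index, then $s_j=s_{j-1}\ge\theta_{j-1}$, so round $j$ halves the threshold. Consequently at most $1+\#\Lambda_*\le25W$ rounds do not halve it, and each of these has $s_j/\theta_j=1$.

For the halving rounds, (B.6) and a geometric sum give
$$\sum_j\frac{s_j}{\theta_j}\le8\sum_j\frac{L(3\theta_{j-1})}{\theta_{j-1}}\le8\sum_a\beta_a^2\sum_{j:\,3\theta_{j-1}>\max(v_a,\tau)}\frac1{\theta_{j-1}}\le48\sum_a\frac{\beta_a^2}{\max(v_a,\tau)}\le48W.$$
So rounds $1,\dots,i$ request at most $145\cdot73\,W\ell\le N$ runs.

*The selections are correct.* By (B.1), $|\tilde\beta_a-\beta_a|\le\frac12\sqrt{\theta_iw_a}$ on $U$. Each selected index therefore has $\beta_a^2\ge\theta_iw_a/4\ge\tau w_a/24$. It follows that $\Gamma$ stays in $\Lambda_*$, the frontier stays in $U$, and the weight limit is never exceeded. At the end of the round, no frontier index has $\beta_a^2\ge3\theta_iw_a$, because $\sqrt3-\frac12>1$. Now (B.3) proves (B.5).

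Step 1 must end, since every completed round uses runs. It cannot end during an early round. Whatever happens afterwards, its final set satisfies $\|f-P_\Gamma f\|^2\le9T$ and $w(\Gamma)\le24W$.

#### B.3 The final search

By (B.2), the pilot fit satisfies $\|f-g\|^2+\sigma^2\le20T$. In Step 3 we have $k\ge1280W/\delta$, so $|\tilde\beta_a-\beta_a|\le\frac14\sqrt{\tau w_a}$ on $U$. Any $a\in U$ with $\tilde\beta_a^2/w_a\ge\tau/4$ then has $\beta_a^2\ge\tau w_a/16$, and lies in $\Lambda_*$.

Suppose $\hat\Gamma\subset\Lambda_*$ and $\hat\Gamma$ does not yet contain $\{v_a\ge\tau\}$. By (B.3), the maximum over the frontier is at least $9\tau/16\ge\theta_*$. The maximizer lies in $\Lambda_*$ and is added. Hence the final $\hat\Gamma$ contains $\{v_a\ge\tau\}$, and $\|f-P_{\hat\Gamma}f\|^2\le L(\tau)$.

Inequality (4) follows from (B.2) and orthogonality. If $\theta_*=\tau/4$, every addition has $\tilde\beta_a^2/w_a\ge\tau/4$, so $\hat\Gamma$ never leaves $\Lambda_*$. ∎

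### C Proofs of Lemma 4.2 and Theorem 4.3

#### C.1 Proof of Lemma 4.2

The claim is immediate if $a$ is a root or $\lambda_a=0$. Otherwise put $\mu=\lambda_a/w_a$. Define $V$ like $v_a$, but omit $a$ from the minimum, so that $v_a=\min(V,\beta_a^2/w_a)$.

Fix $u>0$ and call $b$ *open* if $\beta_b^2\ge uw_b$. Reveal $\beta_a$ and walk downward from $a$. At an index of order $i\ge3$, inspect its $i$ parents in turn and move to the first open one. If the walk reaches order two, then $V\ge u$.

When $b$ is inspected, every previously revealed index differs from $b$ and has order at least $|b|$. None of them is a face of $b$. By (1) and the bound on a Gaussian density, the conditional probability that $b$ is not open is at most $p=\sqrt{u/\mu}$.

The walk therefore stops at order $i$ with probability at most $p^i$. For $p\le1/2$, the sum over $i\ge3$ is at most $2p^3$. For $p>1/2$ we have $8p^3>1$. Thus, for all $u$,
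$$\mathbb P(V<u\mid\beta_a)\le8(u/\mu)^{3/2}.$$
It follows that
$$\mathbb E(\mu/V\mid\beta_a)\le\int_0^\infty\min(1,8x^{-3/2})\,dx=12.$$
Hence $\mathbb E(\beta_a^2/v_a)\le w_a+12\lambda_a/\mu=13w_a$. ∎

#### C.2 Proof of Theorem 4.3

Fix $t>t_\Lambda$ and put
$$\bar t=\max(t,\sigma^2),\qquad\tau=\delta^2\bar t/m,\qquad B=t+\sigma^2w(\Lambda)/m .$$
Let $Y=\|f-P_\Lambda f\|^2$ and $Z=\sum_{a\in\Lambda}\beta_a^2/v_a$. By Lemma 4.2 and Markov's inequality, with probability at least $1-2\delta$,
$$Y\le t/\delta,\qquad Z\le13w(\Lambda)/\delta .$$

Fix such an $f$. The left side of (3) is at most $Z+(Y+\sigma^2)/\tau\le15m/\delta^3=W$. Also $\tau\ge4\theta_*$, so Proposition 4.1 applies when $C$ is large. Moreover,
$$L(\tau)\le Y+\tau Z\le Y+13\delta B,\qquad L(\tau)+\sigma^2\le3\bar t/\delta .$$

We claim that $w(\hat\Gamma)\,\bar t\le360mB/\delta^3$. If $t\ge\sigma^2$, this follows from $w(\hat\Gamma)\le24W$. If $t<\sigma^2$, then $\tau=4\theta_*$, and the last part of Proposition 4.1 gives $w(\hat\Gamma)\le w(\Lambda)+24Y/\tau$. Hence $w(\hat\Gamma)\,\bar t\le\sigma^2w(\Lambda)+24mt/\delta^3$, which proves the claim.

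The second term of (4) is thus at most $4320mB/(\delta^5N)$, and this is at most $\delta B$ for large $C$. So $\|\hat f-f\|^2\le Y+14\delta B$ with probability at least $1-9\delta$. The algorithm does not depend on $t$, and letting $t\downarrow t_\Lambda$ proves (5). ∎

### D Proof of Theorem 4.4

We use two classical lower bounds (Micchelli and Wahba, 1981; Opper and Vivarelli, 1999), and include their short proofs. Under a sequential design, the posterior covariance equals that of the fixed design at the realized points. So it suffices to consider fixed designs.

For a fixed design, the posterior mean lies in a fixed space of dimension at most $m$. Let $\lambda_{(1)}\ge\lambda_{(2)}\ge\cdots$ be the eigenvalues of the covariance operator. Then, for any kernel,
$$R^*(m)\ge\sum_{i>m}\lambda_{(i)}.\tag{D.1}$$

Now let $\Phi\in\mathcal K_{\rm per}$ and $\sigma>0$. Revealing all other coefficients shows that the posterior variance of $\beta_a$ is at least $\{\lambda_a^{-1}+\sigma^{-2}\sum_i\varphi_a(x_i)^2\}^{-1}$. Since $\varphi_a^2+\varphi_{-a}^2=2$, convexity gives
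$$R^*(m)\ge\sum_a\frac{\lambda_a\sigma^2}{\sigma^2+m\lambda_a}.\tag{D.2}$$

List the indices with $\lambda_a>\varepsilon\sigma^2/(2m)$ by decreasing $\lambda_a$, breaking ties by increasing $\sum_j|a_j|$. Let $\Lambda$ consist of the first $m$, or of all of them if there are fewer. By monotonicity, their entries are below $m$ in absolute value, so $\Lambda\subset I_n$.

If $\#\Lambda=m$ or $\sigma=0$, then $t_\Lambda\le R^*(m)$ by (D.1). Otherwise $t_\Lambda\le(1+\varepsilon/2)R^*(m)$ by (D.2). Each $a\in\Lambda$ contributes at least $\varepsilon\sigma^2/(4m)$ to (D.2), so $\sigma^2\#\Lambda/m\le4R^*(m)/\varepsilon$.

Theorem 4.3 for $(2m,\varepsilon^2/12)$ now gives an event $G$ on which
$$\|\hat f-f\|^2\le\|f-P_\Lambda f\|^2+\tfrac\varepsilon2R^*(m).$$
Taking expectations completes the proof. ∎

### E Proof of Theorem 4.5

We adapt the Gaussian channel argument of Price and Woodruff (2011). Put $c=1/(5120A)$. Divide $sq$ inputs into $s$ groups of size $q$. Form $S$ by choosing one input from each group, uniformly and independently.

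Let $e_j$ be the unit vectors. Set $\lambda_0=2$ and $\lambda_{\pm e_j}=c/q+\mathbf 1\{j\in S\}$ for $j\le sq$, with all other variances zero. This kernel lies in $\mathcal K_{\rm per}$.

An oracle can run the model at $0$, and at $e_j/4$ and $e_j/2$ for $j\in S$. Differences determine the main effects in $S$ exactly. Estimating the constant from the run at $0$, and omitting the other effects, gives $R^*(m)\le4cs$.

Condition on the design and on $\beta_0$. The remaining coefficients are $\beta=\beta^S+\sqrt{c/q}\,\xi\in\mathbb R^{2sq}$. Here $\xi$ is standard normal, and $\beta^S$ is an independent vector that is standard normal on the pairs in $S$ and zero elsewhere. Averaged over $S$, the covariance of $\beta^S$ is $q^{-1}$ times the identity. The data are equivalent to at most $n$ orthonormal projections of $\beta$. The Gaussian maximum entropy bound therefore gives
$$I(S;y)\le\tfrac n2\log(1+1/c).\tag{E.1}$$

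By the hypothesis and two applications of Markov's inequality, the following hold together with probability at least $1/4$:

- The estimated coefficients satisfy $\|\hat\beta-\beta\|^2\le4Acs$.
- We have $(c/q)\|\xi\|^2\le16cs$.
- At most $s/4$ pairs of $\beta^S$ in $S$ have squared norm below $1/16$.

On this event $\|\hat\beta-\beta^S\|^2\le40Acs=s/128$. In each group, guess the input whose estimated pair has the largest norm. A wrong guess contributes at least half the squared norm of the true pair to this error. Hence at most $s/2$ guesses are wrong.

The average success probability over groups is thus at least $1/8$. Fano's inequality and the independence of the groups give
$$I(S;y)\ge s\big(\tfrac18\log q-\log2\big)\ge\tfrac s{16}\log q .$$
Combining this with (E.1) proves the theorem. ∎

### F Proof of Theorem 5.1

Given $\Delta$, the process $f(\cdot+\Delta)$ and the shifted design have the same joint law as $f$ and the original design. They are therefore independent of $\Delta$. In shifted coordinates the target $x-\Delta$ is uniform and independent of them. Its absolute residual is exchangeable with the $M$ calibration residuals, which proves coverage.

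Given $f$ and $\hat f$, each squared calibration residual exceeds $4\|\hat f-f\|^2/\alpha$ with probability at most $\alpha/4$. For $Q^2$ to exceed this level, at least $\lfloor\alpha(M+1)\rfloor\ge\alpha M/2$ residuals must do so. By Chernoff's bound, this has probability at most $e^{-\alpha M/12}\le\varepsilon$. Intersect the complementary event with the event of Theorem 4.4. ∎

### G Proof of Theorem 6.1

#### G.1 One input

Let $Z$ have covariance $\Phi_0(h)=e^{-\gamma h^2}$ on $[0,1]$. Its Legendre variances sum to one, and so do its eigenvalues $b_0\ge b_1\ge\cdots$. Let $A$ and $J$ be integer random variables with these two distributions, respectively. Let $o$ be the expected squared norm of the part of $Z$ that is odd about $1/2$.

**Lemma G.1.** *We have $\mathbb P(A\ge1)\le2o\le2\mathbb P(J\ge1)$. Also $\mathbb P(A\ge q^9)\le2\mathbb P(J\ge q)$ for every integer $q\ge1$.*

*Proof.* Direct calculation gives
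$$o=\tfrac12\int_0^1(1-\Phi_0)\le\tfrac12,\qquad \mathbb P(A\ge1)=\int_0^12(1-h)\{1-\Phi_0(h)\}\,dh .$$
Chebyshev's integral inequality yields $\mathbb P(A\ge1)\le2o$. The covariance operator preserves parity, so $b_0\le1-o$. This proves the first claim and the case $q=1$.

Let $q\ge2$. Since $b_0\le\sqrt{\pi/\gamma}$, the claim is trivial when $\gamma\ge4\pi q^2$. Otherwise put $\bar\gamma=\min(\gamma,1)$ and $K=q^9$, so that $e\gamma/K\le\bar\gamma/q$. The spectral measure is $N(0,2\gamma)$. Taylor expansion of $e^{i\omega x}$ about $1/2$ gives
$$\mathbb P(A\ge K)\le\frac{\mathbb E(\omega/2)^{2K}}{(K!)^2}\le\frac{\gamma^K}{K!}\le(\bar\gamma/q)^K\le\bar\gamma^{\,q}q^{-13q}.$$

Next, $\mathbb P(J\ge q)$ is the least mean squared distance of $Z$ from a space of dimension $q$. Splitting $[0,1]$ into $k$ equal intervals shows that this quantity does not increase when $\gamma$ is replaced by $\gamma/k^2$. We may therefore bound it from below at some $\gamma'\in[\bar\gamma/4,1]$.

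At $\gamma'$ the kernel equals $\sum_l\{(2\gamma')^l/l!\}\,g_l(x)g_l(x')$, where $g_l(x)=e^{-\gamma'x^2}x^l$. The monomial coefficients of the $l$-th orthonormal Legendre polynomial have absolute sum at most $8^l\sqrt{2l+1}$. So the Gram matrix of $g_0,\dots,g_q$ has least eigenvalue at least $e^{-2}(q+1)^{-2}64^{-q}$. Keeping only these terms gives
$$\mathbb P(J\ge q)\ge\frac{(\bar\gamma/4)^q}{q!\,e^2(q+1)^2\,64^q}\ge\bar\gamma^{\,q}q^{-13q}.\qquad∎$$

#### G.2 Many inputs

The kernel (6) is invariant under each reflection $x_j\mapsto1-x_j$. We may therefore choose each of its first $m$ eigenfunctions to be odd in some set $u$ of inputs and even in the rest. Let $V$ be their span. Let $\mathcal U$ be the family of sets $u$ that occur, so $\#\mathcal U\le m$.

Let $f_\gamma$ be the process for one value of $\gamma$ in (6), and put $E_\gamma=\mathbb E\operatorname{dist}^2(f_\gamma,V)$. By (D.1), $\int E_\gamma\,\pi(d\gamma)\le R^*(m)$.

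Define $\Lambda$ to consist of those $a$ such that

- $\prod_j(a_j+1)\le m^{18}$, and
- the support of $a$ lies in $u\cup u'$, for some $u,u'\in\mathcal U$ of size at most $\log_2m$.

Each pair $(u,u')$ contributes at most $m^{36}(\pi^2/6)^{2\log_2m}\le m^{38}$ indices. Each index has $w_a\le\prod_j(a_j+1)^4\le m^{72}$. Hence $w(\Lambda)\le m^{112}$.

Fix $\gamma$, and take $A_j,J_j,o_j$ as in G.1, independently over $j$. Let the random set $U$ contain each $j$ independently with probability $o_j$. Then
$$\mathbb P(U\notin\mathcal U)\le E_\gamma,\qquad\mathbb P\Big\{\prod_j(J_j+1)>m\Big\}\le E_\gamma.\tag{G.1}$$
The first bound holds because $V$ is orthogonal to every parity class outside $\mathcal U$. For the second, the $m$ largest product eigenvalues can be indexed by a downward closed set, whose elements satisfy $\prod_j(J_j+1)\le m$.

We now couple these variables. For a nonnegative integer variable $X$, let $Q_X(t)=\#\{s\ge0:\mathbb P(X>s)>t\}$. Take independent uniform variables $t_j$ on $(0,1)$ and set
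$$J_j'=Q_{J_j}(t_j),\qquad J_j''=Q_{J_j}(1-t_j),\qquad A_j=Q_{A_j}\{2\min(t_j,1-t_j)\}.$$
Also put $U'=\{j:t_j<o_j\}$ and $U''=\{j:1-t_j<o_j\}$. Each of these random vectors and sets has the required distribution. Lemma G.1 gives
$$\operatorname{supp}A\subset U'\cup U'',\qquad U'\subset\operatorname{supp}J',\qquad U''\subset\operatorname{supp}J'',$$
and
$$A_j+1\le(J_j'+1)^9(J_j''+1)^9 .$$

By (G.1), except with probability $4E_\gamma$, both $U'$ and $U''$ lie in $\mathcal U$, and both $\prod_j(J_j'+1)$ and $\prod_j(J_j''+1)$ are at most $m$. In that case $U'$ and $U''$ have size at most $\log_2m$, and $A\in\Lambda$. Therefore
$$\mathbb E\|f_\gamma-P_\Lambda f_\gamma\|^2=\mathbb P(A\notin\Lambda)\le4E_\gamma .$$
Integration over $\gamma$ gives $t_\Lambda\le4R^*(m)$. The final assertion follows from Theorems 2.2(b) and 4.3. ∎
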